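\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Pic}{\mathrm{Pic}^{\mathrm{gr}}}
\newcommand{\sTate}{\mathcal{T}\!\mathrm{ate}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
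\newcommand{\cl}{\mathrm{cl}}

\title{A short construction of the determinant map for Tate objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Heleodoro's determinant map from the prestack
of $n$-Tate objects over a commutative ring to the stack of graded higher
gerbes. It is the composite of an index, which comes from a single functor to
the Calkin category, and the determinant of perfect complexes, which comes from
a resolution argument and the Yoneda lemma. We also show that the target has to
be sheafified, that the \'etale topology does not suffice for $n=2$, and that
adding one blow-up to it suffices for every $n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An automorphism of $k((t))$ moves the lattice $k[[t]]$ by a finite amount, and
the determinant of the difference is a graded line. These lines make up the
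Tate central extension. Its analogue for $k((t_1))((t_2))$ is studied in
\cite{FZ,OZ}. Heleodoro \cite{Hel} proposed to obtain such extensions, in every
dimension and over derived rings, from one map of prestacks. Our purpose is to
construct that map by a short argument.

Write $\sTate^{(n)}$ for the prestack of $n$-Tate objects, $\Pic$ for the stack
of graded line bundles, and $\cD^{(0)}$ for the determinant of perfect
complexes (Theorem~\ref{thm:det} below).

\begin{thmA}[cf.\ {\cite[Theorem 1]{Hel}}]\label{thm:main}
Let $k$ be a commutative ring. For every $n\ge1$ there is a map of prestacks
over $k$
\[
\cD^{(n)}\colon \sTate^{(n)}\longrightarrow B^n\Pic
\]
with the following properties.
\begin{enumerate}
\item[(i)] It factors through a map of $E_\infty$-groups defined on the
K-theory space of $n$-Tate objects. In particular, it takes cofibre sequences
to tensor products.
\item[(ii)] A lattice $L\to V$ naturally determines a trivialization $s_L$ of
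$\cD^{(n)}(V)$. If $L\to L'$ is a map of lattices whose cofibre is the
$(n-1)$-Tate object $X$, then $s_{L'}\simeq s_L\otimes\cD^{(n-1)}(X)$.
\end{enumerate}
Here $B^n\Pic$ is the classifying stack for the blow-up topology of
\S\ref{sec:blowup}, and $\Omega^nB^n\Pic\simeq\Pic$. For $n=1$ one may use the
\'etale topology instead. No sheafification is needed over rings with
$K_{-1}=\dots=K_{-n}=0$, nor, when $n=1$, on elementary Tate objects over any
ring.
\end{thmA}

Our target differs from the one in \cite[\S4.3]{Hel}, which is the
unsheafified bar construction. The change is forced. The bare existence of a
map to that prestack is trivial, since a constant map will do; what makes
$\cD^{(n)}$ a determinant is (ii). With the unsheafified target, no map
satisfies (ii), already for $n=1$. For $n=2$, \'etale sheafification does not
help. We prove both facts in the appendix. The gap in \cite[\S4.2]{Hel} is the
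claim that idempotent completion does not change the connective K-theory of
elementary Tate objects. This fails on $\pi_0$, because of negative K-groups.
Theorem~\ref{thm:main} gives the original statement where those groups vanish,
and a corrected one for all rings, all $n$ and all Tate objects.

The construction has two halves. The first is finite-dimensional.

\begin{thmA}\label{thm:det}
The graded determinant of vector bundles over ordinary rings extends, uniquely
up to contractible choice, to a map of spectra $\det\colon K(\Perf R)\to\Pic(R)$
natural in the derived ring $R$.
\end{thmA}

The plan of reducing to vector bundles and then to ordinary rings is due to
Sch\"urg, To\"en and Vezzosi \cite{STV}. The first reduction is a case of the
theorem of the heart for weight structures (see \cite{Fo,Hel,HS}), which
Saunier \cite{Sau} derives from Quillen's resolution theorem \cite{Qu} using
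the $Q$-construction. We adapt Staffeldt's proof of the resolution theorem
\cite{St}, which takes one application of Quillen's Theorem~A. For the second
reduction we apply the Yoneda lemma directly to the $S_\bullet$-construction.
This replaces both the henselian criterion of \cite[Appendix A]{EHKSY} and the
comparison with direct sum K-theory used in \cite{Hel}.

The second half is an index $\KK(\Tate\cC)\to\Sigma\KK(\cC)$. In
\cite{BGW,Hel} it is built from the Sato Grassmannian, which must be shown to
be filtered. Saito \cite{Sa} and Hennion \cite{Hen} obtain it from a delooping
theorem, and apply this to the case $n=1$. The idea of passing through the
Calkin category goes back to Beilinson and Drinfeld \cite[\S5.5]{Dr}. We point
out that only a functor to that category is needed, and that its definition is
formal. We use no delooping theorem, and neither the existence of lattices nor
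their filteredness.

Sections 1--3 prove Theorem~\ref{thm:det}. Section 4 defines the index, deals
with the negative K-groups and proves Theorem~\ref{thm:main}. No result of
\cite{Hel} is used. The appendix is not needed for the construction.

\subsection*{Conventions}
Categories are $\infty$-categories, and $\cC^\simeq$ is the space of objects of
$\cC$. A ring is a simplicial commutative $k$-algebra; it is \emph{ordinary} if
it is discrete. A prestack is a functor from rings to spaces. We write
$\Vect R\subset\Perf R$ for the finitely generated projective and the perfect
$R$-modules, and $\Pic(R)$ for the connective spectrum of invertible
$R$-modules. Ind- and pro-objects of $\cC$ are indexed by diagrams of size below
a fixed uncountable cardinal, whose choice plays no role.

\section{Preliminaries on K-theory}

\subsection{Set up}
By an \emph{exact category} we mean a full subcategory $\cA$ of a small stable
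category $\cC$ that contains $0$ and is closed under extensions. Let $S_q\cA$
be the category of flags $0=X_0\to X_1\to\dots\to X_q$ whose subquotients
$X_{ij}=X_j/X_i$ all lie in $\cA$. It is an exact category inside $S_q\cC$.
Direct sum makes $|S_\bullet\cA^\simeq|$ a connected $E_\infty$-space, and
$K(\cA)$ is the connective spectrum with
$\Omega^\infty\Sigma K(\cA)=|S_\bullet\cA^\simeq|$. The functor $K$ preserves
finite products and filtered unions. We use two foundational theorems.

\smallskip
\noindent\emph{Additivity} \cite[\S\S1.3--1.4]{Wa}, \cite[\S7]{Bar}. A cofibre
sequence $F'\to F\to F''$ of exact functors gives $K(F)\simeq K(F')+K(F'')$.

\smallskip
\noindent\emph{Localization} \cite[\S9]{BGT}. Nonconnective K-theory $\KK$ is
invariant under idempotent completion, and takes a Verdier sequence
$\cC\to\cC'\to\cC'/\cC$ of small stable categories to a fibre sequence. For
idempotent complete $\cC$, its connective cover is $K(\cC)$.

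\smallskip
We abbreviate $K(R)=K(\Perf R)$, $\KK(R)=\KK(\Perf R)$ and
$K_{-i}(R)=\pi_{-i}\KK(R)$.

\subsection{Resolution}
Let $\cA\subset\cB$ be exact categories in $\cC$. Call a map a \emph{$w$-map}
if its fibre lies in $\cA$. These maps are closed under composition and base
change. Let $w\cB$ be the category of objects of $\cB$ and $w$-maps.

\begin{lem}\label{lem:contract}
If every object of $\cB$ receives a $w$-map from an object of $\cA$, then
$w\cB$ is weakly contractible.
\end{lem}

\begin{proof}
The full subcategory $w\cA$ has the final object $0$. By Quillen's Theorem~A
\cite[4.1.3.1]{HTT}, it suffices to show that for each $B\in\cB$ the category
$w\cA\times_{w\cB}(w\cB)_{/B}$ is weakly contractible. Fix an object $A_0\to B$
of it. For any other object $A\to B$, the projections
\[
A\longleftarrow A\times_BA_0\longrightarrow A_0
\]
are $w$-maps. In particular $A\times_BA_0\in\cA$, by closure under extensions.
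Since $-\times_BA_0$ preserves $w$-maps, these projections are natural
transformations joining the identity to a constant functor.
\end{proof}

\begin{prop}\label{prop:res}
Suppose that, for all $q$, every object of $S_q\cB$ is the cofibre of a map
between objects of $S_q\cA$. Then $K(\cA)\to K(\cB)$ is an equivalence.
\end{prop}

\begin{proof}
Let $W_p\subset\Fun([p],\cC)$ be the exact category of chains
$X_0\to\dots\to X_p$ of $w$-maps in $\cB$. The inclusion of constant chains and
the functor $X\mapsto(\fib(X_i\to X_j))_{i\le j}$ give simplicial functors
$\cB\to W_\bullet\to S_\bullet\cA$ with zero composite. Each chain is naturally
an extension of the constant chain $X_p$ by a chain ending in $0$, and the
chains ending in $0$ are mapped to $S_p\cA$ by an equivalence. So
$K(W_p)\simeq K(\cB)\oplus K(S_p\cA)$ by additivity. Realizing, we get
Waldhausen's cofibre sequence \cite[\S1.5]{Wa}
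\begin{equation}\label{eq:rel}
K(\cB)\longrightarrow|K(W_\bullet)|\longrightarrow|K(S_\bullet\cA)|.
\end{equation}

The space $(S_qW_p)^\simeq$ is the space of $p$-chains in the category
$wS_q\cB$ attached to the pair $S_q\cA\subset S_q\cB$. Since $\Omega^\infty$
preserves realizations of connective spectra,
\[
\Omega^\infty\Sigma|K(W_\bullet)|\simeq\colim_{p,q}\,(S_qW_p)^\simeq
\simeq\colim_q|wS_q\cB|.
\]
This is contractible by Lemma~\ref{lem:contract}. Hence
$K(\cB)\simeq\Omega|K(S_\bullet\cA)|$, naturally in $\cB$. The same applies to
$\cB=\cA$, and the right side does not depend on $\cB$.
\end{proof}

\subsection{Application: perfect complexes}

\begin{cor}\label{cor:heart}
For every ring $R$, the map $K(\Vect R)\to K(\Perf R)$ is an equivalence.
\end{cor}

\begin{proof}
Let $\cP_m$ be the exact category of perfect modules of Tor-amplitude in
$[0,m]$. Then $\cP_0=\Vect R$, and $\cP=\bigcup_m\cP_m$ consists of the
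connective perfect modules \cite[7.2.4.20, 7.2.4.23]{HA}.

Given $X\in S_q\cP_{m+1}$, choose finite free modules $F_j$ and maps
$F_j\to X_j$ that are surjective on $\pi_0$. They define a map to $X$ from the
flag $A=(F_1\to F_1\oplus F_2\to\cdots)$. For $i<j$ the map $A_{ij}\to X_{ij}$
is surjective on $\pi_0$, because $F_j\to X_j\to X_{ij}$ is. Its fibre
therefore lies in $\cP_m$. So Proposition~\ref{prop:res} applies to
$\cP_m\subset\cP_{m+1}$, and $K(\Vect R)\simeq K(\cP)$.

Finally, $\Perf R$ is the union of the categories $\Sigma^{-j}\cP$. Each
inclusion $\Sigma^{-j}\cP\subset\Sigma^{-j-1}\cP$ is equivalent to
$\Sigma\colon\cP\to\cP$, which induces $-1$ on K-theory by additivity.
\end{proof}

\section{Preliminaries on classical prestacks}

Write $X^{\cl}$ for the restriction of a prestack $X$ to ordinary rings. Call
$X$ \emph{classical} if
\[
\Map(X,Y)\longrightarrow\Map(X^{\cl},Y^{\cl})
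\]
is an equivalence for every Zariski stack $Y$. By the Yoneda lemma, ordinary
affine schemes are classical. Colimits of classical prestacks are classical.
The property depends only on the Zariski sheafification of $X$, because
localizations of ordinary rings are ordinary.

\begin{lem}\label{lem:flags}
Every finite power of the prestack $R\mapsto(S_q\Vect R)^\simeq$ is classical.
\end{lem}

\begin{proof}
A flag of projective modules splits, so Zariski locally it is the standard flag
with graded pieces $R^{r_1},\dots,R^{r_q}$, for unique ranks $r_i$. The
automorphisms of this flag are the invertible block triangular matrices. As a
prestack they form a product of general linear groups and affine spaces. The
same description holds for tuples of flags.

So, up to Zariski sheafification, our prestack is a disjoint union of prestacks
$BG=\colim_{[j]\in\Delta^{\mathrm{op}}}G^j$, with $G$ a principal open subscheme
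of an affine space over $k$. Each $G^j$ is an ordinary affine scheme.
\end{proof}

\section{The determinant of a perfect complex}

Over an ordinary ring, send a vector bundle $E$ of rank $r$ to
$(\Lambda^rE)[r]$. With the usual isomorphisms for short exact sequences, this
defines a natural map of spectra $K(\Vect R)\to\Pic(R)$; see \cite[\S4]{De} or
\cite[\S12]{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Corollary~\ref{cor:heart} we may replace $K(\Perf)$ by $K(\Vect)$. Let $P$
be the Zariski sheafification of $\Pic$ as a presheaf of spectra. Its
connective cover is $\Pic$, since $\Pic$ is a Zariski stack. Put
$X_m=\Omega^\infty\Sigma^{m+1}K(\Vect)$. Then
\[
\Map(K(\Vect),\Pic)\simeq\Map(K(\Vect),P)\simeq
\lim_m\Map_*(X_m,\Omega^\infty\Sigma^{m+1}P),
\]
and the same holds after restriction to ordinary rings.

The prestack $X_m$ is the $m$-fold bar construction on
$|S_\bullet\Vect^\simeq|$. It is therefore a colimit of finite powers of the
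$S_q\Vect^\simeq$, and is classical by Lemma~\ref{lem:flags}. So restriction to
ordinary rings induces an equivalence on $\Map(K(\Vect),\Pic)$.
\end{proof}

We let $\cD^{(0)}$ be the composite
$(\Perf R)^\simeq\to\Omega^\infty K(R)\to\Pic(R)$.

\begin{rem}
Sections 2 and 3 work equally well with smooth $k$-algebras in place of
ordinary rings. The resulting uniqueness shows that $\det$ agrees with the map
of \cite[\S3.2]{Hel}.
\end{rem}

\section{Determinants of higher Tate objects}

\subsection{Tate objects}
Let $\cC$ be a small idempotent complete stable category. Following
\cite{Hen}, the \emph{elementary Tate objects} form the stable subcategory of
$\Ind(\Pro\cC)$ generated by the pro-objects and the ind-objects of $\cC$. The
category $\Tate\cC$ is its closure under retracts. A \emph{lattice} in $V$ is a
map $L\to V$ with $L\in\Pro\cC$ and cofibre in $\Ind\cC$. Put
\[
\Tate^0R=\Perf R,\qquad\Tate^nR=\Tate(\Tate^{n-1}R),\qquad
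\sTate^{(n)}(R)=(\Tate^nR)^\simeq.
\]

\subsection{The index}

\begin{prop}\label{prop:index}
There is a natural map $\partial\colon\KK(\Tate\cC)\to\Sigma\KK(\cC)$. A lattice
$L\to V$ determines a trivialization $s_L$ of the point $\partial[V]$ of
$\Omega^\infty\Sigma\KK(\cC)$. For a map of lattices $L\to L'$ with cofibre
$X\in\cC$, we have $s_{L'}\simeq s_L+[X]$.
\end{prop}

\begin{proof}
Apply $\Ind$ to the quotient functor $\Pro\cC\to\Pro\cC/\cC$, to get
\[
\pi\colon\Ind(\Pro\cC)\longrightarrow\Ind(\Pro\cC/\cC).
\]
This exact functor kills $\Ind\cC$ and sends $\Pro\cC$ into $\Pro\cC/\cC$. So it
sends $\Tate\cC$ into the idempotent completion $\Calk\cC$ of $\Pro\cC/\cC$.
Define $\partial$ as the composite
\[
\KK(\Tate\cC)\xrightarrow{\ \pi\ }\KK(\Calk\cC)\longrightarrow\Sigma\KK(\cC),
\]
where the second map is the boundary map of the localization sequence.

The space of trivializations of $\partial[V]$ is then the fibre of
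$\Omega^\infty\KK(\Pro\cC)\to\Omega^\infty\KK(\Calk\cC)$ over $[\pi V]$, with
$\Omega^\infty\KK(\cC)$ acting by addition. A lattice gives an equivalence
$\pi L\simeq\pi V$, so $[L]$ is a point $s_L$ of this fibre. The cofibre
sequence $L\to L'\to X$ gives a path $[L']\simeq[L]+[X]$ lying over the
equivalence $\pi L\simeq\pi L'$. This is the required path in the fibre.
\end{proof}

Iterating gives natural maps
$\partial^n\colon\KK(\Tate^nR)\to\Sigma^n\KK(R)$.

\begin{rem}
The sequence \eqref{eq:rel} exists for any pair $\cA\subset\cB$. For
$\cC\subset\Pro\cC$, comparison with the pair $\cC\subset\cC$ identifies
$|K(W_\bullet)|$ with the cofibre of $K(\cC)\to K(\Pro\cC)$. It identifies the
boundary map with the map to $|K(S_\bullet\cC)|\simeq\Sigma K(\cC)$. A chain of
lattices is an object of $W_p$, so up to sign $\partial$ sends it to its flag of
subquotients. This is the formula that defines the index in
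\cite[\S4.2]{Hel}. For ordinary exact categories the comparison is due to
\cite{BGW}.
\end{rem}

\subsection{Negative K-groups}\label{sec:blowup}
The index takes values in $\KK$, whereas $\det$ is defined on $K$. We now remove
the difference. This step is needed only when the negative K-groups are
nonzero. It uses the following facts, for $i\ge1$.
\begin{enumerate}
\item[(a)] The functor $K_{-i}$ preserves filtered colimits, and
$K_{-i}(R)=K_{-i}((\pi_0R)_{\mathrm{red}})$ \cite[Theorem 9.53]{BGT},
\cite[Chapter XII]{Bass}.
\item[(b)] The functor $K_{-i}$ vanishes on valuation rings
\cite[Theorem 1.3]{KM}.
\item[(c)] If $R$ lies in the thick tensor ideal generated by an $R$-algebra
$R'$, then modules satisfy descent along $R\to R'$
\cite[Proposition 3.22]{Ma}.
\end{enumerate}

For $f,g\in\pi_0R$, let $R\langle f/g\rangle$ be the derived tensor product
$R\otimes_{\ZZ[a,b]}\ZZ[a/b,b]$, where $a\mapsto f$ and $b\mapsto g$. The
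\emph{blow-up topology} is generated by the \'etale covers and the families
\[
\{R\to R\langle f/g\rangle,\ R\to R\langle g/f\rangle\}.
\]
These families are the pullbacks of the two charts of the blown-up plane. The
next lemma draws on two known ideas: blow-ups are descendable
\cite[\S11]{BS}, and valuation rings are the local rings for topologies of this
kind \cite{GK}.

\begin{lem}\label{lem:blowup}
For the blow-up topology, $\Pic$ is a stack, and $K_{-i}$ sheafifies to zero
for every $i\ge1$.
\end{lem}

\begin{proof}
Comparing monomials shows that the sequence
\[
0\to\ZZ[a,b]\to\ZZ[a/b,b]\times\ZZ[a,b/a]\to\ZZ[a,b,a/b,b/a]\to0
\]
is exact. After base change, $R$ is the fibre of a map between two modules over
$R'=R\langle f/g\rangle\times R\langle g/f\rangle$. By (c), modules, and hence
invertible modules, satisfy descent for the new covers.

Let $x\in K_{-i}(R)$. Define the \emph{good} $R$-algebras inductively: $T$ is
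good if $x$ vanishes on $T$, or if $T\langle f/g\rangle$ and
$T\langle g/f\rangle$ are both good for some $f,g\in\pi_0T$. It suffices to show
that $R$ is good. By induction on the definition, an algebra over a good
algebra is good. A second induction, using (a), shows that if a filtered
colimit is good then so is one of its terms.

Suppose that $R$ is bad, that is, not good. For any bad $T$ and
$f,g\in\pi_0T$, one of $T\langle f/g\rangle$ and $T\langle g/f\rangle$ is bad,
and there one of $f,g$ divides the other. Iterate this transfinitely, taking
colimits at limit stages. We reach a bad algebra $T$ such that, of any two
elements of $\pi_0T$, one divides the other. It is nonzero, so
$(\pi_0T)_{\mathrm{red}}$ is a valuation ring. Then $K_{-i}(T)=0$ by (a) and
(b), so $T$ is good, a contradiction.
\end{proof}

\subsection{The determinant map}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
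Let $(-)^+$ be sheafification for any topology in which $K_{-1},\dots,K_{-n}$
sheafify to zero, and put $B^n\Pic=(\Omega^\infty\Sigma^n\Pic)^+$. In the fibre
sequence
\[
\Omega^\infty\Sigma^nK\longrightarrow\Omega^\infty\Sigma^n\KK
\longrightarrow\Omega^\infty\Sigma^n\tau_{<0}\KK,
\]
the last term has a finite Postnikov tower, with homotopy presheaves
$K_{-n},\dots,K_{-1}$. It therefore sheafifies to a point. Since $(-)^+$ is left
exact, the first map becomes an equivalence. Define $\cD^{(n)}$ as the composite
\[
\sTate^{(n)}\to\Omega^\infty\KK(\Tate^n)\xrightarrow{\ \partial^n\ }
(\Omega^\infty\Sigma^n\KK)^+\xleftarrow{\ \simeq\ }(\Omega^\infty\Sigma^nK)^+
\xrightarrow{\ \det\ }B^n\Pic.
\]
All arrows after the first are maps of $E_\infty$-groups, which gives (i). The
last two arrows loop to the corresponding arrows for $n-1$. So (ii) follows
from Proposition~\ref{prop:index} with $\cC=\Tate^{n-1}R$.

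By Lemma~\ref{lem:blowup}, the blow-up topology works for all $n$, and
$\Omega^nB^n\Pic\simeq\Pic$. The trivial topology works on the category of rings
with $K_{-1}=\dots=K_{-n}=0$. For $n=1$ the \'etale topology works: $K_{-1}$
vanishes Nisnevich locally on ordinary rings \cite[Theorems 3.4 and 3.6]{Dr},
it depends only on $\pi_0R$, and \'etale covers of $\pi_0R$ lift to $R$.

Finally, let $V\in\Tate^1R$ be elementary. Then $\pi V$ lies in the Verdier
quotient itself, so it comes from a pro-object. Hence $\partial[V]$ lies in the
base component of $\Omega^\infty\Sigma\KK(R)$. That component is
$\Omega^\infty\Sigma K(R)$, to which $\det$ applies directly.
\end{proof}

\appendix
\section{The target must be sheafified}

Part (1) below is essentially Drinfeld's example of the nodal cubic
\cite[\S3]{Dr}. We have not found part (2) in the literature.

\begin{prop}
Let $k\ne0$.
\begin{enumerate}
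\item No map $\cD^{(1)}$ to the unsheafified bar construction on $\Pic$
satisfies property \textup{(ii)} of Theorem~\ref{thm:main}.
\item No pair of maps $\cD^{(1)},\cD^{(2)}$ to the \'etale classifying stacks
satisfies it.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that such maps exist. We work with ordinary algebras over a residue
field $F$ of $k$, and write $H^j(R)=H^j_{\text{\'et}}(R,\QQ)$. Compose
$\cD^{(n)}$ with the degree $\Pic\to\QQ$. This assigns a class $d(V)\in H^n(R)$
to each $n$-Tate object $V$, and a class $d(g)\in H^{n-1}(R)$ to each
automorphism $g$ of $V$. If $gL\to L$ is a map of lattices with cofibre $X$,
then (ii) gives
\begin{equation}\label{eq:index}
d(g)=\pm d(X),
\end{equation}
because $g$ carries $s_L$ to $s_{gL}$.

The ring $R[\ZZ^n]=R[t_1^{\pm1},\dots,t_n^{\pm1}]$ acts on
$R((t_1))\cdots((t_n))$. So its finitely generated projective modules define
$n$-Tate objects, compatibly with base change. Let $R=R_1\times_{R_{12}}R_2$
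with $R_1\to R_{12}$ surjective, and let $g\in GL_r(R_{12}[\ZZ^n])$. Milnor
patching \cite[\S2]{Mi} gives a projective $R[\ZZ^n]$-module $M_g$ that is free
over $R_1$ and $R_2$, with transition matrix $g$. Fix over $F$ a trivialization
of $d$ of the free module. It gives trivializations of $d(M_g)$ over $R_1$ and
$R_2$, which differ by $d(g)$ over $R_{12}$. Comparing both with a
trivialization over $R$, if there is one, we find
\begin{equation}\label{eq:patch}
d(M_g)=0\quad\Longrightarrow\quad
d(g)\in\operatorname{im}H^{n-1}(R_1)+\operatorname{im}H^{n-1}(R_2).
\end{equation}

(1) Take the nodal cubic $C=F[s]\times_{F\times F}F$, obtained by identifying
$s=0$ with $s=1$. Let $g=(t_1,1)$ and $M=M_g$. By \eqref{eq:index}, $d(g)$ is
$(\pm1,0)\in H^0(F\times F)=\QQ^2$, which is not diagonal. So $d(M)\ne0$ in
$H^1(C)$ by \eqref{eq:patch}. But the unsheafified bar construction has
connected values, so a map to it would give $d(M)=0$.

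(2) We first recall that $H^j(A)=0$ for $j>0$ if $A$ is a normal domain.
Indeed, its strict henselizations are domains, and Galois cohomology with
coefficients in $\QQ$ vanishes in positive degrees. So $R\eta_*\QQ=\QQ$ for the
generic point $\eta$, and the claim follows.

Write $C=F[x,y]/I$ and put $A=F[x,y]\times_CF=F+I$. This is a normal domain: an
element of its fraction field that is integral over $A$ lies in $F[x,y]$, and
its image in $C\subset F[s]$ is algebraic over $F$, hence constant.

The argument in (1) still gives $d(M)\ne0$. Choose $M'$ with $M\oplus M'$ free
over $C[t_1^{\pm1}]$, and let $h$ be the automorphism $t_2\oplus1$ of
$(M\oplus M')[t_2^{\pm1}]$. Applying \eqref{eq:index} to the lattice
$(M\oplus M')[[t_2]]$ gives $d(h)=\pm d(M)\ne0$. On the other hand, the module
$M_h$ over $A[\ZZ^2]$ has $d(M_h)\in H^2(A)=0$. Since $H^1(F[x,y])=H^1(F)=0$,
\eqref{eq:patch} gives $d(h)=0$, a contradiction.
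\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[Bar]{Bar} C.~Barwick, \emph{On the algebraic K-theory of higher
categories}, J. Topol. \textbf{9} (2016), 245--347.

\bibitem[Bas]{Bass} H.~Bass, \emph{Algebraic K-theory}, Benjamin, 1968.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector
affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal
characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17}
(2013), 733--838.

\bibitem[BGW]{BGW} O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{The index
map in algebraic K-theory}, Selecta Math. \textbf{24} (2018), 1039--1091.

\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie},
Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Infinite-dimensional vector bundles in
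algebraic geometry: an introduction}, in The Unity of Mathematics,
Birkh\"auser, 2006, 263--304.

\bibitem[EHKSY]{EHKSY} E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo and
M.~Yakerson, \emph{Modules over algebraic cobordism}, arXiv:1908.02162.

\bibitem[Fo]{Fo} E.~Fontes, \emph{Weight structures and the algebraic K-theory
of stable $\infty$-categories}, arXiv:1812.09751.

\bibitem[FZ]{FZ} E.~Frenkel and X.~Zhu, \emph{Gerbal representations of double
loop groups}, Int. Math. Res. Not. (2012), 3929--4013.

\bibitem[GK]{GK} O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry},
J. Pure Appl. Algebra \textbf{219} (2015), 4667--4680.

\bibitem[HS]{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of
hermitian forms}, with an appendix by Y.~Harpaz, arXiv:2103.13911.

\bibitem[Hel]{Hel} A.~Heleodoro, \emph{Determinant map for the prestack of Tate
objects}, arXiv:1907.00384.

\bibitem[Hen]{Hen} B.~Hennion, \emph{Tate objects in stable
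$(\infty,1)$-categories}, Homology Homotopy Appl. \textbf{19} (2017), 373--395.

\bibitem[KM]{KM} S.~Kelly and M.~Morrow, \emph{K-theory of valuation rings},
Compos. Math. \textbf{157} (2021); arXiv:1810.12203.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University
Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma]{Ma} A.~Mathew, \emph{The Galois group of a stable homotopy
theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Introduction to algebraic K-theory},
Princeton University Press, 1971.

\bibitem[OZ]{OZ} D.~Osipov and X.~Zhu, \emph{The two-dimensional
Contou-Carr\`ere symbol and reciprocity laws}, J. Algebraic Geom. \textbf{25}
(2016), 703--774.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes
in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Sai]{Sa} S.~Saito, \emph{Higher Tate central extensions via K-theory
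and $\infty$-topos theory}, arXiv:1405.0923.

\bibitem[Sau]{Sau} V.~Saunier, \emph{A theorem of the heart for the K-theory of
endomorphisms}, arXiv:2311.13836.

\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived
algebraic geometry, determinants of perfect complexes, and applications to
obstruction theories for maps and complexes}, J. Reine Angew. Math.
\textbf{702} (2015), 1--40.

\bibitem[St]{St} R.~Staffeldt, \emph{On fundamental theorems of algebraic
K-theory}, K-Theory (1989), 511--532.

\bibitem[Wa]{Wa} F.~Waldhausen, \emph{Algebraic K-theory of spaces}, Lecture
Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\end{thebibliography}
\end{document}
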